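\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}

\title{Fano fourfolds obtained by blowing up along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all pairs $(Y,C)$ of a smooth complex projective fourfold and a smooth connected curve such that the blow-up of $Y$ along $C$ is a Fano manifold. Tsukioka found the two cases in which the blow-up has Picard number 5. We make no assumption on the Picard number or on the other extremal contractions. The resulting list has 99 entries.
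\end{abstract}

\section{Introduction}

Let $Y$ be a smooth complex projective variety of dimension $n$, let $C\subset Y$ be a smooth connected curve, and let $\pi:X\to Y$ be the blow-up along $C$, with exceptional divisor $E$. After the classification of Fano blow-ups at a point \cite{BCW}, Tsukioka \cite{T2} asked for the pairs $(Y,C)$ such that $X$ is Fano.

For $n\geq 4$, Casagrande \cite{Cas} proved that $\rho(X)\leq 5$, and Tsukioka \cite{T} classified the case $\rho(X)=5$. This was extended to arbitrary contractions of a divisor onto a curve in \cite{CR,CRS}. For smaller Picard numbers there are classifications under extra hypotheses: $X$ is toric \cite{S}, $X$ has an elementary del Pezzo fibration \cite{T1}, $X$ is a fourfold in which an $E$-positive ray contracts a smooth divisor onto a curve \cite{T2}, or $C$ is a plane curve in a hypersurface \cite{CGP}. We solve the problem in dimension four.

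\begin{theo}\label{main}
Let $n=4$. Then $X$ is a Fano manifold if and only if $(Y,C)$ is listed in Theorem \ref{two}, \ref{three} or \ref{four}. In particular, if $X$ is Fano, then $C$ has genus $0$, $1$, $2$ or $5$; the genus is at most $1$ unless $Y=\PP^4$, and it is $0$ if $\rho(X)\geq 4$.
\end{theo}

\noindent{\it Notation.} $Q_k$ is a smooth quadric of dimension $k$. Projective bundles parametrize quotients, and $\xi$ is the tautological class. We put $\FF(a_0,\dots,a_k)=\PP_{\PP^1}(\bigoplus\OO(a_i))$. The pull-back of a point of $\PP^1$ is denoted by $h$, and the pull-back of a hyperplane class in higher dimension by $H$. In some entries the pair $(Y,C)$ is described through $(X,E)$.

\begin{theo}\label{two}
The fourfold $X$ is Fano with $\rho(X)=2$ exactly in the following cases:
\begin{enumerate}
\item $Y=\PP^4$, and $C$ is cut out as a scheme by quadrics and has degree and genus $(1,0)$, $(2,0)$, $(3,0)$, $(4,0)$, $(4,1)$, $(5,1)$, $(6,2)$ or $(8,5)$;
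\item $Y=Q_4$, and $C$ is a line, or a conic whose plane is not in $Y$;
\item $\rho(Y)=1$, $-K_Y=3H$ with $1\leq H^4\leq 5$, and $C$ is a complete intersection of three members of $|H|$;
\item $\rho(Y)=1$, $-K_Y=3H$ with $3\leq H^4\leq 5$, and $C$ is a rational normal curve of degree at most $H^4-2$, cut out on $Y$ as a scheme by its span.
\end{enumerate}
\end{theo}

\begin{theo}\label{three}
The fourfold $X$ is Fano with $\rho(X)=3$ exactly in the following cases, in which $Y$ and $C$ are always understood to be smooth and connected:
\begin{enumerate}
\item $Y=\Bl_p\PP^4$ or $\Bl_pQ_4$, and $C$ is the strict transform of a line through $p$, or of a conic in $Q_4$ through $p$ whose plane is not in $Q_4$;
\item $Y=\PP^1\times\PP^3$ or $\PP^1\times Q_3$, and $C=\PP^1\times\{pt\}$;
\item $Y$ is a divisor of bidegree $(1,1)$ or $(2,1)$ in $\PP^2\times\PP^3$, or a double cover of $\PP^1\times\PP^3$ branched in bidegree $(2,2)$, and $C$ is a scheme-theoretic fiber of $Y\to\PP^3$;
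\item there is a birational morphism $Y\to\overline Y$ of one of the following kinds:
\begin{itemize}
\item $\overline Y=\PP^4$, and $Y$ is the blow-up along a plane or along a complete intersection of two quadrics, or $Y$ is a complete intersection of two divisors of bidegree $(1,1)$ in $\PP^2\times\PP^4$;
\item $\overline Y\subset\PP^5$ is a quadric, and $Y=\Bl_{Q_2}Q_4$, or $Y\in|\xi+H|$ on $\PP_{\PP^2}(\OO^3\oplus\OO(1))=\Bl_{\PP^2}\PP^5$;
\end{itemize}
and $C$ is a one-dimensional fiber, or the preimage of a line disjoint from the center, or (if $\overline Y$ is a quadric) the preimage of a conic disjoint from the center whose plane is not in $\overline Y$;
\item $Y=\PP^2\times\PP^2$, and $C$ is a line in a fiber, or the two projections embed $C$ with degrees $(1,1)$, $(1,2)$, $(2,2)$ or $(3,3)$, in the last case by non-isomorphic line bundles;
\item $Y=\Bl_{C'}\PP^4$, where each of $C,C'\subset\PP^4$ is a line or a conic, and each is disjoint from the span of the other;
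\item $Y=\PP_{\PP^2}(\OO^2\oplus\OO(2))$, and $C$ is a plane curve of degree at most $3$ in a section disjoint from $\PP(\OO^2)$;
\item $Y=\PP_{\PP^2}(\OO\oplus\OO(1)^2)$, a small resolution of the cone over $\PP^1\times\PP^2$, and $C$ is disjoint from $\PP(\OO)$; its bidegree over $\PP^1\times\PP^2$ is $(1,0)$, $(0,1)$, $(1,1)$ or $(1,2)$, and in the last three cases $C\to\PP^2$ is an embedding;
\item $Y\in|\xi+H|$ on $\PP_{\PP^3}(\OO\oplus\OO(1)^2)$, and $C$ is a fiber of $Y\to\PP^3$ disjoint from $\PP(\OO)$;
\item $Y=\FF(0,1,1,1)$, or $Y\in|2\xi-2h|$ on $\FF(0,1,1,1,2)$, or $Y\in|2\xi-h|$ on $\FF(0,1,1,1,1)$, or $Y\in|2\xi+h|$ on $\FF(0,0,1,1,1)$, and $C$ is the intersection of $Y$ with the base scheme of $|\xi-h|$;
\item $X$ is the blow-up of $\PP^2\times\PP^2$ along a smooth divisor of bidegree $(t^2+1,1)$ in $B\times\PP^2\simeq\PP^1\times\PP^2$, where $B$ is a smooth plane curve of degree $t\leq2$, and $E$ is the strict transform of $B\times\PP^2$.
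\end{enumerate}
\end{theo}

\begin{theo}\label{four}
The fourfold $X$ is Fano with $\rho(X)\geq4$ exactly in the following cases:
\begin{enumerate}
\item $Y=\Bl_p(\PP^1\times\PP^3)$, and $C$ is the strict transform of the curve $\PP^1\times\{pt\}$ through $p$; or $Y$ is the blow-up of $\PP^4$ along one or two points of a line and a surface $S$ disjoint from this line, and $C$ is the strict transform of the line. Here $S$ is a plane, or a smooth quadric whose hyperplane avoids the chosen points, or (if there are two points) empty;
\item $X$ is the blow-up of $\PP_T(\OO\oplus\OO(D))$ along the copy of $A$ in the section with normal bundle $\OO(D)$, and $E$ is the strict transform of this section. Here $T=\FF(0,0,0)$ or $\FF(0,0,1)$, $A\subset T$ is a smooth prime divisor of degree $b\geq1$ on the fibers, $D$ has degree $b-1$ on the fibers, and $-K_T-D$ and $-K_T+D-A$ are ample;
\item $X$ is the blow-up of $\PP^1\times\PP^1\times\PP^2$ along a smooth divisor of bidegree $(\alpha,1)$, $0\leq\alpha\leq3$, in $\Delta\times\PP^2$, where $\Delta$ is the diagonal, and $E$ is the strict transform of $\Delta\times\PP^2$;
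\item $Y$ is the blow-up of $\PP_{\PP^2}(\OO\oplus\OO(1)^2)$ along a smooth complete intersection $S$ of members of $|H|$ and $|b\xi|$, $b\in\{1,2\}$, and $C$ is a line in a fiber over $\PP^2$, with $S$, $C$ and $\PP(\OO)$ pairwise disjoint.
\end{enumerate}
\end{theo}

\noindent{\it Remark.} Counting the discrete choices gives $21$, $43$, $33$ and $2$ entries with $\rho(X)=2,3,4$ and $5$. Different pairs can have the same blow-up. The nine pairs in Theorems \ref{three}(1) and \ref{four}(1) are those of \cite[Theorem 2]{T}, and we use that theorem. Dimensions $n\geq5$ and non-projective $Y$ are not treated.

\medskip

For $\rho(X)=2$ the main task is to exclude index one for $Y$, although such fourfolds are not classified. In the hardest case we apply Bogomolov's inequality on the targets of both contractions of $X$, using the canonical extension of the tangent bundle as in \cite{Ti}. For $\rho(X)\geq3$ we find a fibration after flips disjoint from $E$. Conic bundles after flips are obtained in \cite{Cas26} for all Fano manifolds of Lefschetz defect 2; we need one that is finite on $E$, and we construct it directly. The construction in Theorem \ref{four}(2) is that of \cite{CD}.

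\section{Preliminaries}

Until Section \ref{converse}, $X$ is a Fano fourfold. Let $g$ be the genus of $C$, $N$ its normal bundle, $E_c=\pi^{-1}(c)$, and $e$ a line in $E_c$. For a curve $\Gamma$ in a smooth fourfold we put $\kappa(\Gamma)=-K\cdot\Gamma$. An \emph{exceptional line} is a $\PP^1$ with normal bundle $\OO(-1)^3$, and an \emph{exceptional plane} is a $\PP^2$ with normal bundle $\OO(-1)^2$. We use the following results.

\begin{itemize}
\item[(F1)] $Y$ is Fano unless $C$ is an exceptional line \cite[Proposition 3.5]{Wis}.
\item[(F2)] Near a fiber with a one-dimensional component, a $K$-negative contraction of a smooth variety has smooth target, and it is a conic bundle or the blow-up of a smooth subvariety of codimension 2 (see \cite[Theorem 2.1]{Cas}).
\item[(F3)] $X$ is a Mori dream space \cite{BCHM}. The exceptional locus of a small elementary contraction is a disjoint union of exceptional planes \cite{K}. Every small $\mathbb Q$-factorial modification (SQM) of $X$ is smooth, and is obtained by flipping disjoint exceptional planes into exceptional lines. Its other curves have $\kappa\geq1$, and $\kappa\geq2$ if they meet one of these lines \cite[Remark 3.6]{Cas13}.
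\item[(F4)] If an elementary $K$-negative contraction of a smooth projective variety is onto a surface, then the surface is smooth \cite[Proposition 1.4.1]{ABW}. An equidimensional contraction with a relatively ample line bundle and general polarized fiber $(\PP^k,\OO(1))$ is a projective bundle. If the base is a curve and the general polarized fiber is $(Q_3,\OO(1))$, it is a divisor of relative degree 2 in a $\PP^4$-bundle \cite[(2.12)]{F1}, \cite[\S11]{F2}.
\item[(F5)] If the blow-up of a smooth threefold at a point $p$ is Fano, the threefold is $\PP^3$, $Q_3$, or the blow-up $V_d$ of $\PP^3$ along a smooth curve of degree $d\leq3$ in a plane avoiding $p$ \cite{BCW}. Among these only $V_2\simeq\Bl_qQ_3$ is a blow-up at a point. So if the blow-up at $j\geq2$ points is Fano, then $j=2$ and the threefold is $Q_3$.
\item[(F6)] Let $V$ be a rank 3 bundle on $\PP^2$ with $0\leq c_1\leq2$ and $\PP(V)$ Fano. Then $V$ is $\OO^3$, $\OO^2\oplus\OO(1)$, $\OO^2\oplus\OO(2)$, $\OO\oplus\OO(1)^2$, or the cokernel of a map $\OO(-1)\to\OO^4$, $\OO(-2)\to\OO^4$, $\OO(-1)^2\to\OO^5$ or $\OO(-1)\to\OO^3\oplus\OO(1)$ \cite{SW}.
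\end{itemize}

\begin{lem}\label{int}
Let $Y'$ be $Y$, or an SQM of $Y$ isomorphic to $Y$ near $C$. Then $Y'$ is smooth, and:
\begin{enumerate}
\item a curve $\Gamma\neq C$ meeting $C$ has $\kappa(\Gamma)\geq3$, and $\kappa(\Gamma)\geq2k+1$ if $\Gamma$ is smooth and $\Gamma\cap C$ has length $k$;
\item a curve with $\kappa\leq0$ is an exceptional line, and equals $C$ if $Y'=Y$;
\item every line subbundle of $N$ has degree less than $\kappa(C)/2$.
\end{enumerate}
\end{lem}
\begin{proof}
The variety $X'=\Bl_CY'$ is an SQM of $X$ whose exceptional lines avoid $E$. Apply (F3) and $K_{X'}=\pi^*K_{Y'}+2E$ to strict transforms of curves and to sections of $E\to C$. For $C$ itself use (F1).
\end{proof}

By a \emph{ruled divisor} we mean a divisor $F$ which is a $\PP^1$-bundle over a smooth projective surface, with fiber $f$ satisfying $F\cdot f=-1$. Then $\kappa(f)=1$, so in an SQM of $X$ such a divisor avoids the exceptional lines.

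\begin{lem}\label{zero}
Suppose that an SQM of $X$, isomorphic to $X$ near $E$, contains a ruled divisor $F$ with $E\cdot f>0$ and $F\cdot e=0$. Then $(Y,C)$ is as in Theorem \ref{three}(1) or \ref{four}(1).
\end{lem}
\begin{proof}
We may regard $F$ as a divisor of $X$. It contains a plane $E_c$, which dominates the base of $F$. Hence $\rho(F)=2$, and $\NE(F)$ is spanned by the contractible curves $e$ and $f$. Some extremal ray of $X$ is negative on $F$, and it must be spanned by $f$. By (F2), $F$ is the exceptional divisor of the blow-up of a smooth surface in a smooth projective fourfold.

Under these hypotheses \cite[Theorem 2]{T} gives the nine pairs. The conditions on the plane of the conic and on the hyperplane of the quadric are necessary: otherwise a line in that linear space gives a curve of $X$ with $\kappa\leq0$.
\end{proof}

\begin{lem}\label{HN}
Let $\varphi\neq\pi$ be an elementary contraction of $X$ which contracts a curve in $E$. Let $N_1\subset N$ be the maximal destabilizing subbundle and $E_1=\PP(N_1^*)\subset E$. Then $E_1$ is the union of the contracted curves in $E$. On each of them, all nonzero subsheaves of $N_{E_1/E}$ have negative degree.
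\end{lem}
\begin{proof}
A curve $\Gamma\subset E$ of degree $j>0$ over $C$ gives a line subbundle of degree $E\cdot\Gamma$ in the pull-back of $N$. Thus $E\cdot\Gamma/j$ is at most the slope $\tau$ of $N_1$, and equality implies $\Gamma\subset E_1$. The class $\tau E_c-E|_E$ spans the second ray of the nef cone of $E$ \cite{Mi}, so it supports $\varphi|_E$. Its top self-intersection on $E_1$ is zero, which gives the first assertion. The second follows from $N_{E_1/E}=\pi^*(N/N_1)\otimes\OO(-E)$.
\end{proof}

\begin{lem}\label{bog}
Let $\rho(X)=2$. Let $V$ be $Y$, or the target of an elementary contraction of $X$ sending a divisor to a surface. Write $\Pic V=\mathbb ZA$ and $-K_V=iA$ with $A$ ample, and put
$$\lambda(V)=\frac{\ch_2(V)\cdot A^2}{K_V^2\cdot A^2}.$$
Then $\lambda(V)\leq1/8$. If $i=1$, then $\lambda(V)\leq1/10$. If $V$ is smooth and $i\in\{1,3\}$, then $\lambda(V)<1/10$.
\end{lem}
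\begin{proof}
The variety $V$ is terminal and locally factorial. By (F2) its singular locus is finite, with preimage of codimension at least 2 in $X$. Hence $V_{\rm reg}$ contains very free curves through a general point. It follows that every subsheaf of $T_V$ of rank at most 3 has $c_1\leq(i-1)A$. Bogomolov's inequality applies to semistable reflexive sheaves on $V$, by restriction to a general complete intersection surface \cite{Fl}.

Let $i=1$, and let $0\to\OO\to\mathcal E\to T_V\to0$ be the extension on $V_{\rm reg}$ with class $c_1(A)$. A subsheaf of $\mathcal E$ of rank at most 4 with $c_1>0$ would map isomorphically onto $T_V$ in codimension one, and would split the extension. So $\mathcal E$ is stable, which gives $\lambda\leq1/10$. If $V$ is smooth and equality holds, then $\mathcal E$ is projectively flat \cite{UY}. This contradicts stability, because $V$ is simply connected.

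Let $i=2$. If $T_V$ is not semistable, then $H^0(T_V(-A))\neq0$. By Wahl's theorem \cite{Wa}, $V$ is then the cone over $(D,A|_D)$ for a normal divisor $D\in|A|$. Since $-K_D=A|_D$, the vertex is not terminal. Hence $T_V$ is semistable and $\lambda\leq1/8$.

For $i\geq3$ we use \cite[Chapter I]{F2}. If $i=3$, general threefold and surface sections are smooth del Pezzo manifolds. So $A^4\leq8$ and $\ch_2(V)A^2=\frac52A^4-12$; moreover $A^4\leq5$ if $V$ is smooth. If $i\geq4$, then $V$ is a quadric or $\PP^4$, and $\lambda=1/16$ or $1/10$.
\end{proof}

\section{Proof of Theorems \ref{two}, \ref{three} and \ref{four}}

There are four parts:
\begin{itemize}
\item[(A)] If $\rho(X)=2$, the pair is listed in Theorem \ref{two}.
\item[(B)] If $\rho(X)=3$, the pair is listed in Theorem \ref{three}.
\item[(C)] If $\rho(X)\geq4$, the pair is listed in Theorem \ref{four}.
\item[(D)] Every listed pair has a Fano blow-up.
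\end{itemize}
Part (D) is independent of the others. Theorem \ref{main} follows by inspecting the lists.

\subsection{Proof of (A)}

Here $Y$ is Fano. Let $H$ be the ample generator of $\Pic Y$, and put $-K_Y=rH$, $d=H^4$, $\delta=H\cdot C$ and $\nu=\deg N=r\delta+2g-2$.

If $r$ is even, then $X$ has index 2. In the classification of Fano fourfolds of index 2 and Picard number 2 \cite{Wis2}, the only contractions of a divisor onto a curve are the two blow-ups in Theorem \ref{two}(2).

Let $r=5$. By Lemma \ref{int}, $C\subset\PP^4$ has no trisecant line other than possibly $C$ itself. If $C$ is planar, then $\delta\leq2$. If $C$ spans $\PP^3$, projection from a point of $C$ embeds it as a plane curve of degree $\delta-1$, and Castelnuovo's bound gives $(\delta,g)=(3,0)$ or $(4,1)$. If $C$ spans $\PP^4$, the trisecant formula \cite[VIII.4]{ACGH} gives
$$\binom{\delta-2}{3}=g(\delta-4).$$
So $\delta=4$, or $g=(\delta-2)(\delta-3)/6$, which is Castelnuovo's bound. For $\delta\geq9$ such a curve lies on a cubic scroll or cone \cite[III.2]{ACGH}. This is impossible, since a smooth curve meeting each line of that surface at most twice has degree at most 7. There remain $(4,0)$, $(5,1)$, $(6,2)$ and $(8,5)$. All the curves found are cut out by quadrics: they are linearly normal with $\delta\geq2g+2$, or lines, or non-trigonal canonical curves. This is Theorem \ref{two}(1).

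From now on $r\in\{1,3\}$; recall that $d\leq5$ if $r=3$. Let $\varphi:X\to Z$ be the second elementary contraction. The ample generator of $\Pic Z$ pulls back to $M=mH-sE$, with $m,s$ coprime positive integers. The divisor $E$ is $\varphi$-ample and $\varphi$ is finite on each $E_c$, so all fibers of $\varphi$ have dimension at most 2. We have
$$-K_X=\frac{lH+2M}{s},\qquad l:=rs-2m>0.$$
From $H^2E\equiv0$, $HE^3=\delta$ and $E^4=\nu$ we get
\begin{equation}\label{numbers}
\begin{gathered}
M^2H^2=m^2d,\qquad M^2HE=s^2\delta,\\
M^3H=m^3d-s^3\delta,\qquad M^3E=s^2(3m\delta-s\nu).
\end{gathered}
\end{equation}
We shall prove that $s=1$, which forces $r=3$ and $m=1$.

\begin{claim}
The contraction $\varphi$ is not small.
\end{claim}
\begin{proof}
Let $P$ be a contracted exceptional plane. By Lemma \ref{HN}, $E\cap P$ is supported on a section $\sigma$ of $E\to C$. The positive line bundle $N_{\sigma/P}$ is not contained in $N_{\sigma/E}$. So $E|_P=\sigma$ is reduced, and $E$ and $P$ are transversal. Hence $\pi$ embeds $P$ in $Y$. If $\sigma$ has degree $k+1$ in $P$, then
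$$N_{P/Y}=\OO(k)^2,\qquad -K_Y|_P=\OO(2k+3).$$
As $b_2(Y)=1$, the Hodge--Riemann relations give $k^2K_Y^4\geq(2k+3)^4$. In particular $k\geq1$. Filtering sections by their order of vanishing along $P$ gives
$$h^0(-tK_Y)\leq\sum_{j\geq0}(j+1)\,h^0\bigl(\OO_{\PP^2}(t(2k+3)-jk)\bigr)\sim\frac{(2k+3)^4t^4}{24k^2}.$$
Therefore $K_Y^4=(2k+3)^4/k^2$. This is not an integer for $k=2$, and it is at least 625 for all other $k$. But a Fano fourfold of Picard number one other than $\PP^4$ has $K^4<625$, by Hwang's theorem \cite{Hw}.
\end{proof}

\begin{claim}
The contraction $\varphi$ does not send a divisor $F$ to a curve.
\end{claim}
\begin{proof}
Otherwise, by \cite{Ta}, a general nontrivial fiber $\Phi$ is a plane or an irreducible quadric. For a line $f\subset\Phi$ and $\varepsilon=-F\cdot f$, the pair $(\kappa(f),\varepsilon)$ is $(2,1)$, $(1,2)$ or $(1,1)$. The class of $f$ is thus primitive, so $H\cdot f=s$, $E\cdot f=m$ and $\kappa(f)=l$.

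By Lemma \ref{HN}, $E\cap F$ is supported on the ruled surface $E_1$. Suppose that it is not reduced. Then $\Phi$ is tangent to $E$ along the smooth curve $\sigma=(E\cap\Phi)_{\rm red}$. A vector field on $\Phi$ not tangent to $\sigma$ gives a nonzero section of $N_{\sigma/E}$ killed by $d\varphi$. By Lemma \ref{HN} this section lies in $N_{\sigma/E_1}$, on which $d\varphi$ is injective. This is absurd.

Hence $F=aH-E$ with $a\geq1$. From $as-m=-\varepsilon$ we get $r=2a+(2\varepsilon+l)/s$. So $r=3$, $a=1$ and $s\geq3$. But $M^2HF=0$ gives $m^2d=s^2\delta$, whence $s^2\mid d$. This contradicts $d\leq5$.
\end{proof}

\begin{claim}
If $\varphi$ is of fiber type, then $s=1$.
\end{claim}
\begin{proof}
From $M^4=0$ and (\ref{numbers}) we get $d=s^3d_0$ with $d_0$ an integer. This settles the case $r=3$. Assume $r=1$, so that $s=2m+l$.

If $\dim Z=2$, then $Z=\PP^2$ by (F4). A general fiber is a del Pezzo surface of degree $l^2m^2sd_0\leq9$. So $l=m=1$ and $s=3$. Now $M^3E=0$ gives $g=1$. On the other hand $K_X+E=-M$, so
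$$g=\chi(X,-E)=\chi(X,K_X+E)=\chi(\PP^2,\OO(-1))=0,$$
a contradiction.

Let $\dim Z=3$. Then $Z$ is a locally factorial Fano threefold with rational singularities. Put $-K_Z=iM$, and let $z=M^3$, computed on $Z$. A general fiber has $H$-degree $\varepsilon s$ and $E$-degree $\varepsilon m$, where $l\varepsilon=2$. Since $\varepsilon m$ is prime to $s$, (\ref{numbers}) shows that $s^2\mid z$. Since $\varphi_*E_c$ is an integral multiple of $M$ and $M^2E_c=s^2$, we also have $z\mid s^2$. Hence $z=s^2$, and
\begin{equation}\label{conic}
\varepsilon m=3m\delta-s\nu,\qquad\delta=m^3d_0-\varepsilon.
\end{equation}

If $l=2$, then $m$ is odd and $4\mid s$, so (\ref{conic}) gives $4\mid d_0$. Over a general complete intersection curve in $Z$ all fibers are smooth, so $(K_X+iM)^2M^2=0$. This reads $m^2d_0=is-2$, which is impossible modulo 4.

If $l=1$, then $s\geq3$ is odd. Serre duality on $Z$ gives
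$$\chi(X,tM)=\chi(Z,tM)=\frac{z}{12}t(t+i)(2t+i)+\frac{2t}{i}+1.$$
Comparing with Riemann--Roch on $X$, we find for the Chern classes of $X$
$$M^2(c_1^2+c_2)=6is^2,\qquad Mc_1c_2=2i^2s^2+48/i.$$
The first equation gives $s\mid H^2c_2$. Also $HEc_2=\delta E_c\cdot c_2=0$. Hence $s\mid Mc_1c_2$, so $s\mid48$. Thus $s=3$ and $m=1$, which contradicts (\ref{conic}) modulo 3.
\end{proof}

\begin{claim}
If $\varphi$ sends a divisor $F$ to a surface, then $s=1$.
\end{claim}
\begin{proof}
A general nontrivial fiber $f$ has $\kappa(f)=1$ and $F\cdot f=-1$. Write $F=aH-bE$ and $-K_Z=iM$. Then
\begin{equation}\label{div}
rs=2m+1,\qquad is=b+2,\qquad as=bm-1>0.
\end{equation}
Put $\eta=H/s$ and $\mu=M/s$, so that
$$E=m\eta-\mu,\quad F=b\mu-\eta,\quad -K_Y=(2m+1)\eta,\quad -K_Z=(b+2)\mu.$$
Let $\alpha=\eta^4>0$ and $\beta=\mu^4>0$. The relations $\eta^2E\equiv0$ and $\mu^3F=0$ give $\eta^3\mu=m\alpha$, $\eta^2\mu^2=m^2\alpha$ and $\eta\mu^3=b\beta$.

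Let $x_j=\ch_2(X)\eta^{2-j}\mu^j$. The Euler sequence on $E$ gives $\ch_2(X)EH=2\delta$ and $\ch_2(X)E^2=\nu$. A general member of $|tM|$, $t\gg0$, cuts a smooth ruled surface on $F$, and restriction to it gives $\ch_2(X)F\mu=\frac12F^3\mu$. Using (\ref{numbers}), these identities become
\begin{align*}
mx_0-x_1&=2m^3\alpha-2b\beta,\\
mx_1-x_2&=(2bm-1)\beta-m^4\alpha,\\
bx_2-x_1&=\tfrac12(3bm^2-m)\alpha-b^3\beta.
\end{align*}
Restricting to general complete intersection surfaces, we have $\ch_2(Y)\eta^2=x_0$ and $\ch_2(Z)\mu^2=x_2-\frac32F^2\mu^2$. Solving the system gives
\begin{align*}
m(bm-1)\ch_2(Y)\eta^2&=(bm^4-2m^3+\tfrac32bm^2-\tfrac12m)\alpha-(b^3-b)\beta,\\
(bm-1)\ch_2(Z)\mu^2&=(\tfrac12b^3m-\tfrac32b^2+2bm-1)\beta-(m^4-m^2)\alpha.
\end{align*}
The inequalities $\lambda(Y)<1/10$ and $\lambda(Z)\leq1/8$ of Lemma \ref{bog} now read
\begin{equation}\label{ineq}
5(b^3-b)\beta>mP\alpha,\qquad 8(m^4-m^2)\alpha\geq Q\beta,
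\end{equation}
where, with $p=bm$,
\begin{align*}
P&=p(3m^2-2m+7)-(8m^2-2m+2)\geq\tfrac83(p-3)m^2,\\
Q&=p(3b^2-4b+12)-(11b^2-4b+4)\geq\tfrac13(8p-33)b^2.
\end{align*}
If $p\geq12$, multiplying the inequalities (\ref{ineq}) gives $45p>(p-3)(8p-33)$, which is false. So $p\leq11$.

Assume $s>1$. By (\ref{div}), three cases remain.
\begin{itemize}
\item $s=3$, $b=1$, $m\geq4$. Then $P=(m-1)(m-2)(3m-1)>0$, contradicting (\ref{ineq}).
\item $s=3$, $m=1$, $b\geq4$. Then $Q=(b-1)(3b^2-12b+4)>0$, contradicting (\ref{ineq}).
\item $(s,m,b)=(5,2,3)$. Then (\ref{ineq}) gives $\beta>\alpha$. But $i=1$, so $\lambda(Z)\leq1/10$, which gives $\beta\leq\alpha$.
\end{itemize}
Hence $s=1$.
\end{proof}

Thus $r=3$ and $M=H-E$, and $M^3E=2-2g\geq0$. If $g=1$, then $\dim\varphi(E)\leq2$. So $Z=\PP^2$ and $|H-E|$ is a base point free net, which gives Theorem \ref{two}(3).

If $g=0$, then $M^4=d-\delta-2\geq0$. So $H$ is very ample, and $C$ is a line, a conic or a twisted cubic. In the last two cases $Y$ is cut out by quadrics. If the span of $C$ met $Y$ in a larger scheme than $C$, then $Y$ would contain a bisecant line of $C$, against Lemma \ref{int}. This gives Theorem \ref{two}(4).

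\subsection{Proof of (B)}

Numbers of entries in this subsection refer to Theorem \ref{three}.

\begin{claim}
There are an SQM $Y'$ of $Y$, isomorphic to $Y$ near $C$, and an extremal ray $R$ of $Y'$ whose locus meets $C$, such that $[C]\notin R$.
\end{claim}
\begin{proof}
The variety $Y$ is a Mori dream space with $\rho(Y)=2$. On each side of its ample cone, perform flips as long as the next ray is small with locus disjoint from $C$. If the last ray is not as required, then it contains $[C]$, or it is divisorial with exceptional divisor disjoint from $C$. In either case there is a nonzero effective class on that side with degree zero on $C$. This cannot happen on both sides, since a positive combination of the two classes would be ample.
\end{proof}

Let $q:Y'\to T$ be the contraction of $R$, which is $K$-negative by Lemma \ref{int}. Put $X'=\Bl_CY'$. The relative cone of $X'\to T$ is spanned by $e$ and a ray $\widetilde R$ with $E\cdot\widetilde R>0$. The ray $\widetilde R$ is $K$-negative and contains no curve of $E$. So its contraction has fibers of dimension at most one. If this contraction is birational, its exceptional divisor $F$ is ruled, and
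\begin{equation}\label{FY}
\pi(F)\cdot\pi_*f=(F\cdot e)(E\cdot f)-1.
\end{equation}

If $q$ is birational, the left side of (\ref{FY}) is negative. So $F\cdot e=0$, and Lemma \ref{zero} gives (1). If $\dim T=3$, a limit of general fibers passes through a point of $C$ and has $\kappa=2$, against Lemma \ref{int}. It remains to treat $\dim T=2$ and $\dim T=1$.

\medskip
\noindent{\bf (B1) $\dim T=2$.} By (F4), $T=\PP^2$.

\begin{claim}
We have $Y'=Y=\PP(V)$ for a rank 3 bundle $V$, and $q$ embeds $C$.
\end{claim}
\begin{proof}
As $E$ does not dominate $T$, the ray $\widetilde R$ is birational, and $\pi(F)$ lies over $B=q(C)$. Hence $\pi(F)=q^*B$, and $F\cdot e=E\cdot f=1$ by (\ref{FY}). So $E\cap F$ is a section of the ruling of $F$ and meets each $E_c$ in a line. It follows that $F$ is a smooth family of surfaces $\FF(0,1)$ over $C$, and that $\pi(F)$ is a $\PP^2$-bundle over $C$. Since $R^1q_*\OO(-q^*B)=0$, we have $q_*\OO_{\pi(F)}=\OO_B$, so $C\simeq B$.

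Thus $q$ is a smooth $\PP^2$-fibration over a neighborhood of the ample curve $B$, hence over the complement of a finite set. The Brauer group of this complement vanishes, so some line bundle has degree one on the fibers. An elementary contraction onto a surface is equidimensional, so (F4) gives $Y'=\PP(V)$. An exceptional line of $X'$ would avoid $E\cup F$ and so be contracted by $q$, which is impossible. Hence $Y'=Y$.
\end{proof}

Let $t=\deg B$. Suppose first that $Y$ is not Fano. Then $t\leq2$, and $E=\PP^1\times\PP^2$ has normal bundle $\OO(-1,-1)$. Contracting $F$ gives an elementary transform $Z=\PP(V')$ of $Y$. The divisor $E$ maps isomorphically onto the preimage $E_Z$ of $B$, and the center $W$ has bidegree $(t^2+1,1)$ in $E_Z$.

The big divisor $-K_Z$ is positive on curves not in $W$, and it is ample on $E_Z$. So $Z$ is Fano. As $\PP(V'|_B)$ is a product, $3\mid c_1(V')$. By (F6), $Z=\PP^2\times\PP^2$, and we obtain (11).

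Now let $Y$ be Fano, with $V$ as in (F6). Suppose that $V$ is trivial. By Lemma \ref{int}, either $C$ is a line in a fiber of the second projection, or both projections embed $C$. For $t\geq3$ the two embeddings are given by different line bundles. Indeed, otherwise $C$ lies in the graph of an automorphism of $\PP^2$, whose lines have $\kappa=6$ and meet $C$ in $t$ points. A smooth plane curve of degree $t\geq4$ has only one such line bundle, so we obtain (5).

Suppose that $V$ is not trivial. The positive-dimensional fibers of the morphism given by $|\xi|$ project isomorphically onto lines, conics or $\PP^2$, and they are covered by curves with $\kappa\leq2$. By Lemma \ref{int}, either $C$ is the support of a one-dimensional fiber, or $C$ avoids all these fibers. We go through (F6), using that $B$ is linearly normal.
\begin{itemize}
\item $V=\OO^2\oplus\OO(1)$. Here $Y$ is the blow-up of $\PP^4$ along a line, and $\xi|_C=H|_C$. So $C$ spans at most a plane, disjoint from this line, and $t\leq2$ by Lemma \ref{int}. This is in (6).
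\item $V=\OO^2\oplus\OO(2)$. The curve $C$ is given by two sections of $\OO_B(2)$, which extend to $\PP^2$. So it lies in a section disjoint from $\PP(\OO^2)$. Lines in this section have $\kappa=7$, so $t\leq3$. This is (7).
\item $V=\OO\oplus\OO(1)^2$. Let $(j,t)$ be the bidegree of $C$. The cone over $\{pt\}\times\PP^2$ is a $\PP^3$ whose lines have $\kappa\leq4$ in $Y$, and so meet $C$ at most once. Hence $j\leq1$, and $C$ is a line if $j=0$. If $j=1$, then $C$ is rational and $t\leq2$. This is in (8).
\item $V=\OO^4/\OO(-1)$ or $\OO^4/\OO(-2)$. The curve $C$ is the support of a fiber of $Y\to\PP^3$. A double line would have $\kappa(C)=1$ and $\OO(1)\subset N$, against Lemma \ref{int}. This is in (3).
\item $V=\OO^5/\OO(-1)^2$. The morphism $Y\to\PP^4$ has exceptional divisor $2\xi-H$. If $C$ avoids it, then $h^0(C,2\xi)=h^0(C,H)\leq3$, so $C$ is a line. This is in (4).
\item $V=(\OO^3\oplus\OO(1))/\OO(-1)$. The morphism onto a quadric has exceptional divisor $\xi-H$. If $C$ avoids it, then $C$ is a line or spans a plane. By Lemma \ref{int} this plane is not in the quadric, so $C$ is then a conic. This is in (4).
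\end{itemize}

\noindent{\bf (B2) $T=\PP^1$.} Put $j=h\cdot C$. The blow-up of a general fiber at its $j$ points on $C$ is Fano. This fiber is not $V_d$, because the exceptional divisors of $V_d\to\PP^3$ would sweep out a divisor negative on $R$. By (F5), Tsen's theorem and (F4), either $q$ is a $\PP^3$-bundle and $j=1$, or $q$ is a quadric fibration and $j\leq2$.

In the first case, Lemma \ref{int} applied to a minimal section shows that $Y'$ is $\FF(0,0,0,0)$, $\FF(0,0,0,1)$ or $\FF(0,1,1,1)$. In the first two varieties, $C$ is a minimal section or avoids all minimal sections, which gives entries of (2) and (4). In the third, either $C$ is the exceptional line, which is in (10), or $Y$ is the flip $\PP_{\PP^2}(\OO\oplus\OO(1)^2)$. In the latter case $C$ is a line in a fiber over $\PP^2$, which is in (8), or we are in (B1).

In the second case, write $Y'\in|2\xi+\beta h|$ on $\FF(a_0,\dots,a_4)$, with $a_0\leq\dots\leq a_4$ and fiber coordinates $x_0,\dots,x_4$. Put
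$$u_i=2a_i+\beta,\qquad U=\sum u_i,\qquad\zeta=\xi+\tfrac\beta2h.$$
The $u_i$ have the parity of $U$, and the coefficient of $x_ix_k$ in the equation has degree $(u_i+u_k)/2$. The discriminant has degree $U$, so $U\geq0$. On $Y'$ we have
$$-K=3\zeta+(2-\tfrac U2)h,\qquad\zeta^4=U,\qquad\zeta^3h=2.$$
We make three observations.

(a) Suppose $u_0<0$. The minimal section $\sigma_0$ lies in $Y'$ and has $\kappa=(3u_0+4-U)/2\leq0$. By Lemma \ref{int} it is an exceptional line. So $U=3u_0+6$, and $u_1>u_0$ because $\sigma_0$ is rigid. Hence
$$(u_i)=(-2,0,0,0,2)\quad\text{or}\quad(-1,1,1,1,1).$$
These are the second and third varieties of (10).

(b) Let $v\geq-1$ have the parity of $U$, and put $k(v)=(3v+4-U)/2$. Substitute binary forms of degree $(v-u_i)/2$ for the $x_i$. This gives $v+1$ homogeneous quadratic equations in at least $v+3+k(v)$ unknowns. If $k(v)\geq-1$, there is a nonzero solution, hence a section of $q$ with $\kappa\leq k(v)$.

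(c) Suppose $j=2$. The fibers of $C\to\PP^1$ span lines, which are not in $Y'$ by Lemma \ref{int}. So $C=Y'\cap\Sigma$ for a $\PP^1$-subbundle $\Sigma$, and adjunction on $\Sigma$ gives $\zeta\cdot C=2g+2$.

\begin{claim}
If $Y'\neq Y$, the pair is in (6) or (9).
\end{claim}
\begin{proof}
The second ray of $Y'$ is spanned by an exceptional line $\ell$ and does not contain $[C]$. The lines in fibers of $q$ which meet $C$ sweep out the tangent hyperplane sections at the points of $C$. These form a divisor of class $j\zeta+(\zeta\cdot C)h$. The lines have $\kappa=1$ in $X'$, so this divisor avoids $\ell$. Therefore
$$-\frac{\zeta\cdot C}{j}=\frac{\zeta\cdot\ell}{h\cdot\ell}<\frac{\zeta\cdot C}{j}.$$
So $\zeta$ is not nef and (a) applies. Then $\ell=\sigma_0$ and $\zeta\cdot C=-ju_0/2$.

If $u_0=-2$, the equation can be written $x_0x_4+x_1^2+x_2^2+x_3^2=0$. The flip $Y$ is the blow-up of $\PP^4$ along a conic, with hyperplane class $\zeta$. The curve $C$ has degree $j$. It avoids the flipping plane and, by Lemma \ref{int}, the exceptional divisor. The same lemma excludes trisecants to the union of the two curves, so we obtain (6).

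If $u_0=-1$, then $j=1$ by (c). Flipping $\sigma_0$ in $\FF(0,1,1,1,1)$ gives $\PP_{\PP^3}(\OO\oplus\OO(1)^2)$, with $H=\xi-h$ and $Y\in|\xi+H|$. As $H\cdot C=0$, the curve $C$ lies in a fiber over $\PP^3$. This fiber is not a plane, by Lemma \ref{int}. We obtain (9).
\end{proof}

\begin{claim}
If $Y'=Y$ is not Fano, the pair is in (10).
\end{claim}
\begin{proof}
Here $C$ is an exceptional line and is the only curve with $\kappa\leq0$. Let $j=1$ and $v=2\zeta\cdot C$, so that $k(v)=-1$. If $v\geq0$, then $C$ is a reduced isolated solution of the system in (b), since $H^0(N)=0$. By B\'ezout's theorem there is another solution, which is impossible. So $v<0$, observation (a) applies, and $C=\sigma_0$.

Let $j=2$. By (c), $\zeta\cdot C=2$, and $\kappa(C)=-1$ gives $U=11$. By (a), all $u_i\geq1$. Normalize $\beta=1$, so that $\mathcal V=\bigoplus\OO(a_i)$ is nef of degree 3. The quotient of $\mathcal V$ defining $\Sigma$ has degree zero, so it is $\OO^2$. Its kernel pulls back to a twist of $N^*$, so it is $\OO(1)^3$. This is the last case of (10).
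\end{proof}

Finally let $Y'=Y$ be Fano. By (a), all $u_i\geq0$. By (b), applied with $k(v)=0$ or $-1$, either $U=0$ or $U\equiv2\pmod3$. The divisor $-K$ has positive degree on $Y$, and on the cycles cut by $2\zeta$ on $\FF(a_0,a_1)$ and $\FF(a_0,a_1,a_2)$. This also holds if these subbundles lie in $Y$, because $\zeta$ is semiample. Hence
$$U<16,\qquad3(u_0+u_1)>U-4,\qquad3(u_0+u_1+u_2)>2U-8.$$
The second inequality excludes $U=11$ and the third excludes $U=14$. What remains is
$$(u_i)=(0,0,0,0,0),\ (0,0,0,0,2),\ (1,1,1,1,1),\ (0,2,2,2,2).$$
These are $\PP^1\times Q_3$, $\Bl_{Q_2}Q_4$, the blow-up of $\PP^4$ along an intersection of two quadrics, and the double cover in (3). In the last case the coefficient of $x_0^2$ is nonzero, since otherwise $\sigma_0\subset Y$ has $\kappa=-2$.

In the first and last cases, $C$ is the support of a fiber of the conic bundle, by Lemma \ref{int}. On a double fiber we would have $\kappa(C)=1$, and the covering involution would split off $\OO(1)$ from $N$, which is excluded. So we obtain (2) and (3). In the other two cases, $C$ is a fiber of the blow-up or avoids the exceptional divisor. Since $j\leq2$, Lemma \ref{int} gives (4). This proves (B).

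\subsection{Proof of (C)}

Numbers of entries now refer to Theorem \ref{four}. We may assume that Lemma \ref{zero} does not apply, since otherwise we have (1).

\begin{claim}
There are an SQM $X'$ of $X$, isomorphic to $X$ near $E$, and a conic bundle $\psi:X'\to T$ which is finite on $E$.
\end{claim}
\begin{proof}
Let $\Lambda$ be the kernel of $N^1(X)\to N^1(E)$. It has dimension $\rho(X)-2\geq2$. Let $\Pi$ be the set of classes in $-K_X+\Lambda$ whose stable base locus avoids $E$. The Cox ring is finitely generated, so $\Pi$ is a rational polyhedron. It is nonempty and contains no line, so it has a vertex $D$. If a prime divisor $B$ lay in the stable base locus of $D$, then $D\pm\varepsilon B$ would belong to $\Pi$. Hence $D$ is movable.

Choose an SQM $X'$ on which $D-\varepsilon K$ is nef for all small $\varepsilon>0$, and let $\psi:X'\to T$ be the contraction given by $D$. By (F3), $\psi$ is $K$-negative and $D$ is positive on the exceptional lines. So the flipped planes of $X$ lie in the stable base locus of $D$, and they avoid $E$. As $D|_E$ is ample, $\psi$ is finite on $E$. Thus every component of a fiber which meets $E$ has dimension at most one. If $\psi$ is of fiber type, then $\psi(E)=T$, and (F2) finishes the proof.

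Suppose that $\psi$ is birational. By (F2), over a suitable neighborhood of $\psi(E)$ it is the blow-down of disjoint ruled divisors $F_1,\dots,F_k$ with $E\cdot f_i>0$. A rational class $v\in\Lambda$ with all $v\cdot f_i=0$ descends to this neighborhood. Then $D\pm\varepsilon v\in\Pi$, so $v=0$. Hence $k\geq2$. The divisors $F_1\cap E$ and $F_2\cap E$ of $E$ are disjoint, so they are unions of fibers. Then $F_1\cdot e=0$, contrary to our assumption.
\end{proof}

\begin{claim}
The divisor $E$ is a section of $\psi$, and $C\simeq\PP^1$.
\end{claim}
\begin{proof}
We have $\rho(T)\leq\rho(E)=2$. So $\psi$ is not elementary, and each of its extremal rays contracts a ruled divisor. If $\rho(T)=1$, there are at least three such rays. The images of three of their divisors have a common point, which gives a fiber with three components. Hence $\rho(T)=2$. The class of $E_c$ therefore comes from a semiample class on $T$. This yields a fibration $X'\to T\to\PP^1$ which contracts $e$.

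Choose a ray of $\psi$ positive on $E$, with ruled divisor $F$. By assumption $F\cdot e>0$. A general fiber $G$ of $X'\to\PP^1$ is Fano, since $-K_G$ is big and positive on all curves. It has $\rho(G)\geq3$, because $F\cap G$ consists of components of fibers of the conic bundle. Moreover $E\cap G$ is a disjoint union of planes with normal bundle $\OO(-1)$. By (F5), $G=\Bl_pV_d$, and either there is one plane, or $G=\Bl_{p,q}Q_3$ and there are two.

The cone $\NE(G)$ is spanned by lines in two planes and by the two components of a singular fiber of the projection from $p$. So $\psi|_G$ is this projection, and each plane of $E\cap G$ is a section. In $\Bl_{p,q}Q_3$, each of the two ruled surfaces over the discriminant meets only one of the planes, against $F\cdot e>0$. So $E\cap G$ is a single plane. Thus $C\simeq\PP^1$, and the finite morphism $E\to T$ is birational, hence an isomorphism.
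\end{proof}

Contract $F$ to obtain a conic bundle $Z\to T$ with a section $E_Z$. The center is the copy in $E_Z$ of the smooth divisor $A=\psi(F)$. The fibers of $Z\to T$ over $A$ are smooth. Since $b:=F\cdot e>0$, the divisor $A$ meets every divisor of $T$, so the discriminant is empty. Thus $Z=\PP(V)$ for an extension
$$0\to\OO_T\to V\to\OO_T(D)\to0,\qquad D=E|_E+A.$$
Write $T=\FF(0,a_1,a_2)$ with $0\leq a_1\leq a_2$, put $a=a_1+a_2$, and let $\sigma$ be a minimal section. Write
$$E|_E=-\xi+kh,\qquad A=b\xi+\alpha h,\qquad D=(b-1)\xi+(k+\alpha)h.$$
As $-K_X|_E=2\xi+(2-a+k)h$ is ample, we have $k\geq a-1$.

\medskip
\noindent{\bf (C1) The extension splits.} Let $E'$ be a section disjoint from $E_Z$. Then
\begin{equation}\label{split}
-K_{X'}=E+E'-\psi^*K_T,
\end{equation}
and its restriction to $E'$ is $-K_T-D=(4-b)\xi+(2-a-k-\alpha)h$. If $a\leq1$, both rays of $\NE(E')$ are spanned by curves that move. So $-K_T-D$ is ample by (F3). By part (D), $X'$ is Fano, so $X'=X$ and we obtain (2).

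Let $a\geq2$. The two components of $\psi^{-1}(A)$ meet along a copy of $A$ which avoids $E$, $E'$ and the exceptional lines. By (\ref{split}), $-K_T$ is positive on all curves of $A$. Since $-K_T\cdot\sigma\leq0$, we get $\sigma\not\subset A$, so $\alpha\geq0$.

The copy of $\sigma$ in $E'$ has $\kappa=2-a-k-\alpha\leq3-2a\leq-1$, so it is an exceptional line. Hence $T=\FF(0,1,1)$, $k=1$ and $\alpha=0$. Lines in fibers of $E'$ meeting it have $\kappa=4-b\geq2$, so $b\leq2$.

Contract the component of $\psi^{-1}(A)$ other than $F$, and then $E$. The result is $\FF(0,1,1,1)$, in which $E'=\FF(0,1,1)$ and $C$ is a complementary section. Flipping $\sigma$ gives the construction (4), which is Fano by part (D) and is therefore $X$.

\medskip
\noindent{\bf (C2) The extension does not split.} Then $H^1(T,-D)\neq0$. So $b=1$, $k+\alpha\geq2$, and the extension is pulled back from $\PP^1$. Thus $Z=T\times_{\PP^1}S$ for a Hirzebruch surface $S$, and $E_Z$ is the preimage of a section $\Gamma$ with $\Gamma^2=k+\alpha$. Every minimal section $B\subset S$ meets $\Gamma$.

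The curve $\sigma\times_{\PP^1}B$ has $\kappa=2-a+B^2$ in $Z$. Its strict transform meets $E\cup F$, so it has $\kappa\geq1$. Hence $a\leq1$. We may then choose $\sigma$ so that the curve meets the center of $X'\to Z$. This gives $2-a+B^2\geq2$, so $T=\PP^1\times\PP^2$ and $S=\PP^1\times\PP^1$.

If $B\cdot\Gamma\geq2$, we can make the curve meet the center twice, because two lines in $\PP^2$ intersect. This is impossible, so $\Gamma$ is the diagonal. Finally $k=2-\alpha\geq-1$, and we obtain (3), again with $X'=X$ by part (D).

\subsection{Proof of (D)}\label{converse}

By the base point free theorem, it suffices to show that $-K_X$ is big and positive on every curve. Bigness is clear from each decomposition below. In particular, $X$ is Fano if $I_C\otimes L$ is globally generated and $-K_Y-2L$ is ample for some line bundle $L$.

\medskip
\noindent{\it Theorem \ref{two}.} Take $L=2H$ on $\PP^4$, and $L=H$ otherwise.

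\medskip
\noindent{\it Theorem \ref{three}.} In (2)--(4), take for $L$ the pull-back of the hyperplane class from $\PP^3$, $Q_3$ or $\overline Y$.

In (5), take $L=\OO(1,1)$. A curve of bidegree $(2,2)$ is a hyperplane section of the graph of an automorphism. A curve of bidegree $(3,3)$ is cut out by three bilinear forms, given by the linear determinantal representation of the plane cubic \cite{Be}. The other curves are linear sections of $\PP^1\times\PP^2$.

In (8), take $L=\xi$. The image of $C$ in $\PP^1\times\PP^2$ is a linearly normal linear section, so $C$ is a linear section of the cone.

In (10), take $L=\xi-h$. Then $-K_Y-2L$ is $2\xi+h$, $\xi+h$, $\xi+h$ and $\xi$ respectively. The last class is ample on $Y$, because $Y\cap\FF(0,0)$ is an irreducible bisection.

In four further cases, $-K_X$ is a sum of semiample classes which do not vanish together on any curve:
\begin{align*}
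(1)\quad&2(H-P-E)+(H-P)+H,\\
(6)\quad&2(2H-E-E')+H,\\
(7)\quad&(\xi+H-E)+\tfrac12(3\xi-2E)+\tfrac12\xi,\\
(9)\quad&(\xi-E)+(H-E)+\xi.
\end{align*}
Here $P$ and $E'$ are the exceptional divisors over $p$ and $C'$. In (6), the union $C\cup C'$ is cut out by quadrics. In (7), let $y_1,y_2\in H^0(\xi)$ define the section, let $x\in H^0(\xi-2H)$ define $\PP(\OO^2)$, and let $c$ run over the cubics containing the plane curve. The multiples of the $y_i$ and the sections $cx$ generate $\xi+H-E$. The multiples of the $y_i^2$ and the sections $c^2x^3$ generate $3\xi-2E$.

In (11), and in Theorem \ref{four}(3), let $\varphi:X\to Z$ be the given blow-up and $E_Z=\varphi(E)$. Then $-K_X=E+\varphi^*(-K_Z-E_Z)$, and $-K_Z-E_Z$ is ample. The restriction of $-K_X$ to $E$ has bidegree $(1,2)$, respectively $(4-\alpha,2)$. So $X$ is Fano.

\medskip
\noindent{\it Theorem \ref{four}.} In the first case of (1),
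$$-K_X=2(H-P-E)+(h+H-P)+h+H$$
is a sum of semiample classes spanning $N^1(X)$. In the other cases, let $P_1,P_2,G$ be the exceptional divisors over the points and over $S$, taken to be zero when absent. Then
$$-K_X=2(H-P_1-P_2-E)+(H-P_1)+(H-P_2)+(H-G).$$
The first three terms are semiample. The last is the strict transform of a hyperplane containing $S$ and avoiding the points, on which $-K_X=(5-\deg S)H-2E$ is ample. On a curve outside this divisor with $\kappa=0$, the classes $H,P_1,P_2,G,-E$ would have the same positive degree. This is impossible, since $E\cap G=\varnothing$.

In (2), use (\ref{split}): the divisors $-K_T$, $-K_X|_E$ and $-K_X|_{E'}$ are ample, and $E+E'$ is relatively ample.

In (4), let $E'$ be the strict transform of the member of $|H|$ containing $S$. Then $-K_X=E'+2(\xi-E)+\xi$, and its restriction to $E'$ is the ample class $(3-b)\xi+H$. The classes $\xi-E$ and $\xi$ are semiample. They vanish together only on curves in $\PP(\OO)$ and on fibers over $S$, and $E'$ is positive on these.

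It remains to see that $Y$ is projective in the entries described through $(X,E)$. There $E$ is a $\PP^2$-bundle with $E\cdot e=-1$, and $X$ has a morphism to $\PP^1$ or $\PP^2$ which contracts on $E$ exactly the planes. The corresponding face of $\NE(X)$ contains an $E$-negative extremal ray, necessarily spanned by $e$. Its contraction is the required blow-down. \qed

\end{document}
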